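\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Oh}{\mathcal{O}}

\title{Large Minimal Cuts in Digraphs: FPT Algorithms for Directed $st$-Separator and Directed Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the \textsc{MaxMin} versions of two basic cut problems on directed graphs are fixed-parameter tractable in the solution size. Given a digraph and an integer $k$, one can decide in time $2^{k^{\Oh(1)}}n^{\Oh(1)}$ whether there is a minimal $st$-separator with at least $k$ vertices, and whether there is a minimal directed feedback vertex set with at least $k$ vertices. The first algorithm is deterministic, and the second is randomized with one-sided error. Both extend to arc deletion and to weighted vertices. The undirected case of the first problem was shown to be FPT by Gaikwad, Kumar, Maity, Saurabh \& Sharma [STACS 2025], through a reduction to unbreakable graphs that is not available for digraphs.

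Our main tool is a way to impose \emph{reachability} requirements, and hence minimality, on the cuts produced by flow-augmentation. We express these requirements by small determinants whose entries come from matrices of low rank across every small cut. We then show that such determinants can be summed over all minimum cuts of the augmented graph in FPT time.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$st$-separator} of a digraph $G$ is a subset of $V(G)\setminus\{s,t\}$ that meets every directed path from $s$ to $t$. A \emph{directed feedback vertex set} (dfvs) is a set of vertices that meets every directed cycle. Either kind of set is \emph{minimal} if no proper subset has the same property. \textsc{MaxMin Directed $st$-Separator} asks whether $G$ has a minimal $st$-separator of size at least $k$, and \textsc{MaxMin DFVS} asks whether it has a minimal dfvs of size at least $k$. The parameter is $k$.

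These problems ask how badly a greedy heuristic can perform. Replacing edges by pairs of opposite arcs shows that they contain the undirected \textsc{MaxMin $st$-Separator} problem, which is NP-hard~\cite{HBZO}, and \textsc{MaxMin Vertex Cover}, respectively. We show that both are fixed-parameter tractable. To our knowledge, the parameterized complexity of both was unresolved.

\medskip
\noindent\textbf{\textsc{MaxMin} problems on undirected graphs in the literature.}
FPT algorithms are known for the largest minimal feedback vertex set~\cite{GKMST,LMV}, the largest bond~\cite{Duarte}, and the largest minimal separator without prescribed terminals~\cite{HKKY}. In each case a graph without a large solution has a simple tree-like structure. Prescribed terminals make matters harder. Hanaka et al.~\cite{HBZO} asked whether undirected \textsc{MaxMin $st$-Separator} is FPT. Gaikwad et al.~\cite{GKMSS}, whose paper is our starting point, answered this positively and also settled \textsc{MaxMin Odd Cycle Transversal}. Their proofs use the meta-theorem of Lokshtanov et al.~\cite{LRSZ} to pass to unbreakable graphs, and give no explicit running time. They ask for efficient algorithms and for the weighted case.

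\medskip
\noindent\textbf{Cut problems on digraphs in the literature.}
A small directed cut can be crossed by arbitrarily many arcs in the opposite direction. For this reason, neither treewidth reduction nor the reduction to unbreakable graphs has a known counterpart for general digraphs. Galby, Sharma and van der Steenhoven~\cite{GSS} discuss this obstacle and recover both techniques for arc deletion in Eulerian digraphs. Important separators~\cite{Marx} give an FPT algorithm for finding a \emph{small} dfvs~\cite{CLLOR}, but they replace one solution by another, which can destroy minimality.

Directed flow-augmentation, due to Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{KKPW}, adds arcs so that a given small minimal cut becomes a minimum cut. Minimum cuts are the solutions of a constraint satisfaction problem with few variables and monotone constraints, a view that Hatzel et al.~\cite{Hatzel} used for \textsc{Directed Multicut} with three terminal pairs. We use the same view.

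\medskip
\noindent\textbf{Problem 1: MaxMin Directed $st$-Separator.}
Gaikwad et al.~\cite{GKMSS} name two obstacles to using flow-augmentation for \textsc{MaxMin} problems. First, all minimal solutions of size at least $k$ may be huge. Second, minimality is hard to certify. Indeed, a minimum cut of the augmented graph need not be minimal in the original graph, because the paths that witness its minimality may use added arcs. We remove both obstacles.

\medskip
\noindent\textbf{Problem 2: MaxMin DFVS.}
A small dfvs can be described by a nested family of cuts. Its minimality is witnessed by cycles, and each such cycle has to avoid all of these cuts at once. Our method for a single cut does not apply to this directly, and most of the work for the second problem goes into bridging the gap.

\subsection{Our results and technical overview}

\begin{theorem}\label{thm:sep}
\textsc{MaxMin Directed $st$-Separator} can be solved deterministically in time $2^{k^{\Oh(1)}}n^{\Oh(1)}$.
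\end{theorem}

\begin{theorem}\label{thm:dfvs}
\textsc{MaxMin DFVS} can be solved by a randomized algorithm in time $2^{k^{\Oh(1)}}n^{\Oh(1)}$.
\end{theorem}

Our randomized algorithms never output a wrong solution, and they find a solution with probability at least $1/2$ if one exists. We deduce the two theorems from results on minimal solutions of a prescribed size. A set \emph{respects} lists $V_1,\dots,V_k$ if it consists of $k$ distinct vertices $z_1,\dots,z_k$ with $z_p\in V_p$ for all $p$.

\begin{theorem}\label{thm:sep-exact}
Let a digraph $G$, vertices $s,t$, lists $V_1,\dots,V_k$, and $d$ demands $(G_i,a_i,b_i)$ be given, where $G_i$ is a subgraph of $G$ containing the vertices $a_i$ and $b_i$. In deterministic time $2^{(k+d)^{\Oh(1)}}n^{\Oh(1)}$ one can find, if it exists, a minimal $st$-separator $Z$ that respects the lists and such that $a_i$ reaches $b_i$ in $G_i-Z$ for every $i$.
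\end{theorem}

\begin{theorem}\label{thm:dfvs-exact}
Given a digraph and lists $V_1,\dots,V_k$, a randomized algorithm finds in time $2^{k^{\Oh(1)}}n^{\Oh(1)}$ a minimal dfvs that respects the lists, if one exists.
\end{theorem}

Singleton lists prescribe vertices. So the extension problem, which is NP-hard for separators even with one prescribed vertex~\cite{GKMSS}, becomes FPT when the size of the solution is bounded by the parameter. Theorem~\ref{thm:sep-exact} also shows that separating $s$ from $t$ with at most $k$ vertices, while preserving $d$ given reachabilities, is FPT in $k+d$.

\begin{corollary}
Theorems~\ref{thm:sep} and~\ref{thm:dfvs} also hold (a) when arcs are deleted instead of vertices, and (b) when vertices have positive integer weights and a minimal solution of weight at least $k$ is sought.
\end{corollary}
\begin{proof}
For (a), pass to the line digraph. In the case of separators, add a new source joined to the arcs leaving $s$ and a new sink joined from the arcs entering $t$. For (b), a minimal solution with at least $k$ vertices has weight at least $k$. To find a solution with fewer vertices, guess its size and the weight of each of its vertices, truncated at $k$, and apply Theorem~\ref{thm:sep-exact} or~\ref{thm:dfvs-exact} to the resulting lists.
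\end{proof}

\noindent\textbf{Determinants over minimal cuts.}
Let $M$ be the matrix that counts weighted walks between arcs. Whether one arc reaches another after deleting a set $Y$ is decided by a minor of $M$ of order $|Y|+1$. The matrix $M$ can be complicated, but its part that runs forwards across a cut of size $K$ has rank at most $K$. We show that this is the only part needed when $Y$ ranges over the minimum cuts of an augmented graph. The sum of the squared minors over all these cuts then splits into few sums of products of one-variable functions under monotone constraints, and these are easy to evaluate. This gives Theorem~\ref{thm:sep-exact}.

\medskip
\noindent\textbf{Paths between nested cuts.}
For a minimal dfvs, we split each witnessing cycle into paths, each of which lies between two nested cuts. The natural determinant for such a path has entries that run backwards, and these need not have low rank. We insert $\Oh(k)$ intermediate cuts and certify each step between them by disjoint paths, which needs forward entries only. This is the only place where we use randomness.

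\medskip
\noindent\textbf{From a prescribed size to a large size.}
We move from a small minimal solution to a large one by repeatedly replacing a vertex with some of its out-neighbours. At the first step where the size reaches $k$, either it is at most $2k$, or a single vertex has many useful out-neighbours. In the second case, $k$ of them can be found in a set of size $4^k$.

\section{Preliminaries}

Digraphs are finite and may have parallel arcs, and $n$ is the size of the input. We write $\delta(S)$ for the set of arcs leaving $S$, and $N^+(S)$ for the set of their heads. We abbreviate $Y\cup\{a\}$ and $Y\setminus\{a\}$ to $Y+a$ and $Y-a$. \emph{Splitting} a vertex $v$ replaces it by an arc $e_v$ from $v^-$ to $v^+$, where $v^-$ inherits the entering arcs and $v^+$ the leaving arcs.

A \emph{walk from an arc $e$ to an arc $f$} is a sequence of arcs that starts with $e$ and ends with $f$, in which the head of each arc is the tail of the next. It may consist of one arc. Its \emph{inner vertices} are the heads of all its arcs except the last. Two sequences $C,C'$, each consisting of $c$ distinct arcs, are \emph{linked} if there are $c$ walks that start with the arcs of $C$, end with the arcs of $C'$ in some order, and together use no arc twice.

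In flow networks, arcs have capacity $1$ (\emph{unit arcs}) or $\infty$. An \emph{$st$-cut} is a set of unit arcs that meets every path from $s$ to $t$. By $H+A$ we mean $H$ with the pairs in $A$ added as arcs of infinite capacity.

\begin{proposition}[Flow-augmentation, \cite{KKPW}]\label{prop:fa}
Given $H,s,t$ and $K$, one can compute in deterministic time $2^{\Oh(K^4\log K)}n^{\Oh(1)}$ a family $\mathcal A$ of sets of vertex pairs such that every minimal $st$-cut of $H$ of size at most $K$ is a minimum $st$-cut of $H+A$ for some $A\in\mathcal A$.
\end{proposition}

\begin{proposition}[\cite{CLLOR}]\label{prop:dfvs}
In time $2^{\Oh(k\log k)}n^{\Oh(1)}$ one can find a dfvs of size at most $k$, or decide that there is none.
\end{proposition}

\begin{proposition}[\cite{BCR}]\label{prop:ft}
Given a digraph $G$, a vertex $b$ and an integer $f$, one can compute in time $2^{f}n^{\Oh(1)}$ a spanning subgraph $G'$ of maximum in-degree at most $2^f$ such that $b$ reaches the same vertices in $G-Y$ and in $G'-Y$, for every set $Y\not\ni b$ of at most $f$ vertices.
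\end{proposition}

Let $W$ be a set of vertices and $b\notin W$. A vertex $w\in W$ is a \emph{$(W,b)$-exit} of a digraph if that digraph has a path from $w$ to $b$ that contains no other vertex of $W$.

\begin{lemma}\label{lem:exits}
Given $G,W,b$ and $k$, one can compute in time $4^kn^{\Oh(1)}$ a set $W_0\subseteq W$ of size at most $4^k$ with the following property. If $b\notin Y$, $|Y|<k$, and $G-Y$ has at least $k$ $(W,b)$-exits, then at least $k$ of them lie in $W_0$.
\end{lemma}
\begin{proof}
Delete all arcs entering $W$, add a vertex $o$ with arcs to all of $W$, and reverse every arc. Apply Proposition~\ref{prop:ft} with $f=2k$, and let $W_0$ be the set of in-neighbours of $o$ in the resulting subgraph. Suppose that the set $W_1$ of exits of $G-Y$ in $W_0$ has fewer than $k$ elements. There is an exit outside $W_1$, so $b$ still reaches $o$ after $Y\cup W_1$ is deleted. The same then holds in the subgraph. This gives an exit in $W_0\setminus W_1$, a contradiction.
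\end{proof}

The next lemma collects classical facts on walks and determinants; see Mason~\cite{Mason} and Fomin~\cite{Fomin}. Small determinants have also been used to test reachability under failures~\cite{BS}.

\begin{lemma}\label{lem:det}
Let $D$ be a loopless digraph with arc set $E$. Let $B$ be an $E\times E$ matrix with $B[e,f]=0$ unless the head of $e$ is the tail of $f$, and suppose that $M=(I-B)^{-1}$ exists.
\begin{enumerate}
\item[(a)] If $\det M[C,C']\ne0$, then $C$ and $C'$ are linked. The converse holds if the permitted entries of $B$ are distinct indeterminates.
\item[(b)] For every vertex set $S$, the submatrix of $M$ whose rows have their tails in $S$ and whose columns have their heads outside $S$ has rank at most $|\delta(S)|$.
\item[(c)] For $F\subseteq E$, let $M_F$ be the matrix obtained when the permitted entries of $B$ with $e,f\in F$ equal $1/(2|E|)$ and all others are $0$. For $Y\subseteq E$ and $a,b\in F$, we have $\det M_F[Y+a,Y+b]\neq0$ if and only if $F\setminus Y$ contains a walk from $a$ to $b$. Here a row or column is repeated if $a$ or $b$ lies in $Y$.
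\end{enumerate}
\end{lemma}
\begin{proof}
Jacobi's identity states that
\begin{equation}\label{eq:jacobi}
\det M[C,C']=\pm\det\big((I-B)[E\setminus C',E\setminus C]\big)\big/\det(I-B).
\end{equation}
A nonzero term of the numerator is a bijection $\pi\colon E\setminus C'\to E\setminus C$ that maps each arc to itself or to an arc leaving its head. Iterating $\pi$ from the arcs of $C$ until $C'$ is reached gives a linkage. Conversely, a linkage gives such a bijection, and different bijections give different monomials. This proves (a). Every walk from a row to a column in (b) uses an arc of $\delta(S)$, so (b) follows from (a).

For (c), we may assume $a,b\notin Y$. Let $B'=B[E\setminus Y,E\setminus Y]$. The row sums of $B$ and $B'$ are at most $1/2$, so $I-B$ and $I-B'$ are invertible. By \eqref{eq:jacobi} and Cramer's rule, the minor is a nonzero multiple of $(I-B')^{-1}[a,b]=\sum_{j\ge0}(B')^j[a,b]$. This sum is positive exactly when the walk exists.
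\end{proof}

\section{Minimal cuts with determinant constraints}

Let $H$ be a flow network with source $s$ and sink $t$. A \emph{side} is a vertex set $S$ with $s\in S$ and $t\notin S$ such that $\delta(S)$ consists of unit arcs. An \emph{ordered cut of size $K$} is a listing $(e_1,\dots,e_K)$ of $\delta(S)$, without repetitions, for some side $S$.

\begin{definition}
A rational matrix $M$ indexed by the unit arcs of $H$ is \emph{narrow} if, for every side $S$, the submatrix whose rows have their tails in $S$ and whose columns have their heads outside $S$ has rank at most $2|\delta(S)|+1$. A \emph{test} is a square array in which each entry is a function $(e_1,\dots,e_K)\mapsto M[e_p,e_q]$ for some narrow $M$ and some $p,q$. An ordered cut \emph{passes} the test if the resulting determinant is nonzero.
\end{definition}

Matrices of rank one are narrow. Hence an entry of a test may be any function of a single $e_p$, and a test of order one can restrict $e_p$ to a list.

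\begin{theorem}\label{thm:engine}
Let $H$, an integer $1\le K\le\kappa$, and at most $\kappa$ tests of order at most $\kappa$ be given. Suppose that some ordered cut of size $K$ is a minimal $st$-cut and passes all tests. Then an ordered cut of size $K$ that passes all tests can be found in deterministic time $2^{\kappa^{\Oh(1)}}n^{\Oh(1)}$.
\end{theorem}

We need two lemmas. A \emph{monotone constraint} on integer variables has the form $f(x_p)\le g(x_q)$, where $f$ and $g$ are nondecreasing integer functions given by tables. The first lemma is Fourier--Motzkin elimination with prefix sums, in the spirit of Chan's elimination of monotone step functions~\cite{Chan}.

\begin{lemma}\label{lem:sum}
Given rational weight functions $w_p$ on $[n_p]$, for $p\in[K]$, and a set of monotone constraints, the sum of $\prod_p w_p(x_p)$ over all $x$ satisfying the constraints can be computed in time $K^{\Oh(K)}n^{\Oh(1)}$.
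\end{lemma}
\begin{proof}
Clear denominators, and absorb every constraint on a single variable into the weight of that variable. The case $K=1$ is trivial. Otherwise, the constraints between $x_p$ and $x_K$ amount to $l_p(x_p)\le x_K\le u_p(x_p)$, where $l_p\ge1$ and $u_p\le n_K$ are nondecreasing.

Partition the tuples $(x_1,\dots,x_{K-1})$ by the least index $p$ that maximizes $l_p(x_p)$ and the least index $q$ that minimizes $u_q(x_q)$. Each class is defined by $\Oh(K)$ monotone constraints, to which we add $l_p(x_p)\le u_q(x_q)$. Within a class, summing over $x_K$ gives the factor
\[
W(u_q(x_q))-W(l_p(x_p)-1),\qquad\text{where } W(a)=\sum_{b\le a}w_K(b).
\]
Each of the two terms can be absorbed into a weight function. We obtain at most $2K^2$ instances with $K-1$ variables, and we recurse.
\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $M$ be a rational $a\times b$ matrix. Call $(x,y)$ \emph{good} if the submatrix with rows $1,\dots,x$ and columns $y,\dots,b$ has rank at most $\rho$. In polynomial time one can find $\Oh(\rho\log(a+1))$ functions of the form
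\[
u(x)\,v(y)\cdot\mathbf 1[f(x)=g(y)],\qquad f,g\text{ nondecreasing},
\]
whose sum equals $M[x,y]$ at every good pair.
\end{lemma}
\begin{proof}
There is a nondecreasing function $\tau$ with values in $[a+1]$ such that $(x,y)$ is good if and only if $x<\tau(y)$. Put $f_d(x)=\lfloor x/2^d\rfloor+1$ and $g_d(y)=\lfloor\tau(y)/2^d\rfloor$. We have $x<\tau(y)$ if and only if $f_d(x)$ and $g_d(y)$ are the same odd number for some $d\geq 0$. This $d$ is unique, since it is the highest bit in which $x$ and $\tau(y)$ differ.

For fixed $d$ and odd $c$, all pairs in the block $f_d^{-1}(c)\times g_d^{-1}(c)$ are good. In particular, its last row and first column form a good pair, so the block has rank at most $\rho$. Write it as a sum of $\rho$ matrices of rank at most one. For fixed $d$, different blocks share no row and no column. So, for each $j\in[\rho]$, their $j$th summands combine into a single function $u(x)v(y)\mathbf 1[f_d(x)=g_d(y)]$, where $u(x)=0$ if $f_d(x)$ is even.
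\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:engine}]
Apply Proposition~\ref{prop:fa}. For each $A\in\mathcal A$ such that the maximum flow in $H+A$ has value $K$, compute $K$ flow paths and try all $K!$ ways to number them. Let $\Lambda_p[1],\Lambda_p[2],\dots$ be the unit arcs of the $p$th path, in order. Call $x=(x_1,\dots,x_K)$ \emph{feasible} if $e(x)=(\Lambda_1[x_1],\dots,\Lambda_K[x_K])$ is an $st$-cut of $H+A$. For some choice of $A$ and of the numbering, the promised cut is $e(x)$ for a feasible $x$.

For feasible $x$, let $S(x)$ be the set of vertices reachable from $s$ in $(H+A)-e(x)$. Each flow path must leave $S(x)$, and can do so only through its arc of $e(x)$. Hence $\delta(S(x))=e(x)$, so $e(x)$ is an ordered cut of $H$. Moreover,
\begin{equation}\label{eq:lane}
\text{the $p$th path lies in $S(x)$ before $\Lambda_p[x_p]$, and outside $S(x)$ after it.}
\end{equation}

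\emph{Feasibility is given by monotone constraints.} Let $H^\circ$ be $H+A$ without the arcs $\Lambda_p[a]$. It has no path from $s$ to $t$, since the flow is maximum. Let $g_{pq}(a)$ be the largest $b$ such that the tail of $\Lambda_q[b]$ is reachable in $H^\circ$ from $s$ or from the head of some $\Lambda_p[a']$ with $a'<a$. Let $h_p$ be the least $a$ such that the head of $\Lambda_p[a]$ reaches $t$ in $H^\circ$. We claim that $x$ is feasible if and only if
\[
g_{pq}(x_p)\le x_q\quad\text{and}\quad x_p\le h_p\qquad\text{for all }p,q.
\]
Necessity follows from \eqref{eq:lane}. Conversely, suppose that the inequalities hold and that a path from $s$ to $t$ avoids $e(x)$. By induction along the path, every arc $\Lambda_q[b]$ on it has $b<x_q$. The last such arc has $h_q\le b$, a contradiction.

\emph{The sum.} Let $\Phi(x)\geq 0$ be the product of the squared determinants of all tests at $e(x)$. We compute the sum of $\Phi(x)$ over all feasible $x$. Expanding the determinants gives at most $(\kappa!)^{2\kappa}$ signed products, each of at most $2\kappa^2$ factors $M[\Lambda_p[x_p],\Lambda_q[x_q]]$. A factor with $p=q$ depends on one variable. If $p\ne q$, then \eqref{eq:lane} and narrowness show that for every feasible $x$ the pair $(x_p,x_q)$ is good for the matrix $M[\Lambda_p,\Lambda_q]$, with $\rho=2K+1$.

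We may therefore substitute the expression from Lemma~\ref{lem:dyadic} for each such factor and expand again. This leaves $(\kappa\log n)^{\Oh(\kappa^2)}\le2^{\kappa^{\Oh(1)}}n$ sums of the kind handled by Lemma~\ref{lem:sum}. The total is positive if and only if $e(x)$ passes all tests for some feasible $x$. If it is positive, we fix $x_1,x_2,\dots$ in turn so that the restricted sum stays positive.
\end{proof}

\section{\textsc{MaxMin Directed $st$-Separator} parameterized by the solution size}

In this section we prove Theorem~\ref{thm:sep}. We first reduce it to Theorem~\ref{thm:sep-exact}. We assume that there is no arc from $s$ to $t$, since otherwise no separator exists.

Let $S\ni s$ be a set such that $s$ reaches all of $S$ in $G[S]$ and $t\notin S\cup N^+(S)$. Let $Y(S)$ consist of the vertices $y\in N^+(S)$ that have a path to $t$ avoiding $S\cup N^+(S)$ after $y$. On any path from $s$ to $t$, the last vertex of $S\cup N^+(S)$ belongs to $Y(S)$. Also, each $y\in Y(S)$ is the only vertex of $Y(S)$ on some path from $s$ to $t$. So $Y(S)$ is a minimal $st$-separator. Growing $S$ one vertex at a time is the usual way to enumerate minimal separators~\cite{KK}.

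\begin{definition}
A \emph{certificate} consists of a minimal $st$-separator $Y$ with $|Y|<k$, a vertex $v\in Y$ with $t\notin N^+(v)$, and $k$ distinct $(N^+(v),t)$-exits $w_1,\dots,w_k$ of $G-Y$.
\end{definition}

\begin{lemma}\label{lem:sep-jump}
$G$ has a minimal $st$-separator of size at least $k$ if and only if $|Y(\{s\})|\ge k$, or some minimal $st$-separator has size between $k$ and $2k$, or there is a certificate.
\end{lemma}
\begin{proof}
Let $Z$ be a minimal separator of size at least $k$, and let $S^*$ be the set of vertices reachable from $s$ in $G-Z$. Then $Y(S^*)=Z$. Grow $\{s\}$ to $S^*$ by adding one out-neighbour at a time. If the first two alternatives fail, then there is a step from $S$ to $S+v$ with $|Y(S)|<k$ and $|Y(S+v)|>2k$.

By definition, $Y(S+v)\cap N^+(S)\subseteq Y(S)$. Hence more than $k$ vertices of $Y(S+v)$ lie in $N^+(v)\setminus N^+(S)$. Their paths to $t$ avoid $S\cup N^+(S)$ entirely, and meet $N^+(v)$ only in their first vertex. Thus they are $(N^+(v),t)$-exits of $G-Y(S)$. The same paths show that $v\in Y(S)$, so we have a certificate.

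Conversely, take a certificate. Let $P$ be a path from $s$ to $v$ that meets $Y$ only in $v$, and let $P_i$ be the path showing that $w_i$ is an exit. Since $Y$ is a separator, $P$ is disjoint from each $P_i$, and no arc goes from $P-v$ to $P_i$. No arc goes from $v$ to $P_i-w_i$ either. So the set $U=V(P)\cup\bigcup_i(V(P_i)-w_i)$ induces no path from $s$ to $t$, whereas each $U+w_i$ does. Therefore $V(G)\setminus U$ is a separator, and any minimal separator inside it contains $w_1,\dots,w_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}, assuming Theorem~\ref{thm:sep-exact}]
The first alternative of Lemma~\ref{lem:sep-jump} is checked directly, and the second by Theorem~\ref{thm:sep-exact}. For the third, guess $v$ and $|Y|$, and apply Lemma~\ref{lem:exits} with $W=N^+(v)$ and $b=t$. It suffices to try the at most $4^{k^2}$ choices of $w_1,\dots,w_k$ in $W_0$. For each choice, apply Theorem~\ref{thm:sep-exact} with the list $V_1=\{v\}$, all other lists unrestricted, and the demands $(G-(W-w_i),w_i,t)$.
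\end{proof}

\subsection{Minimal separators of a prescribed size}

\begin{proof}[Proof of Theorem~\ref{thm:sep-exact}]
Obtain $H$ by splitting every vertex of $G$. The arcs $e_v$ are the unit arcs, the source is $s^-$, and the sink is $t^+$. Minimal $st$-separators of $G$ correspond to minimal cuts of $H$ that avoid $e_s$ and $e_t$. Let $E$ be the arc set of $H$, and let $F_i\subseteq E$ consist of the arcs that come from the vertices and arcs of $G_i$. For an ordered cut $Y=(e_1,\dots,e_k)$, we require that $e_p$ come from a vertex of $V_p\setminus\{s,t\}$ for each $p$, and that
\begin{align*}
\det M_E[Y-e_p+e_s,\;Y-e_p+e_t]&\ne0 &&\text{for } p\in[k],\\
\det M_{F_i}[Y+e_{a_i},\;Y+e_{b_i}]&\neq0 &&\text{for } i\in[d].
\end{align*}
By Lemma~\ref{lem:det}(b), these are tests. By Lemma~\ref{lem:det}(c), the first line says that no $Y-e_p$ is a cut, and the second says that the demands are met. So an ordered cut passes all tests exactly when it corresponds to a solution. Every solution is a minimal cut of $H$, and Theorem~\ref{thm:engine} applies.
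\end{proof}

\section{\textsc{MaxMin DFVS} parameterized by the solution size}

In this section we prove Theorem~\ref{thm:dfvs}. As before, we first reduce to a prescribed size. The exchange step in the next lemma is due to Schwikowski and Speckenmeyer~\cite{SS}.

\begin{lemma}\label{lem:dfvs-jump}
Suppose that $G$ has a minimal dfvs of size less than $k$ and one of size at least $k$. Then $G$ has a minimal dfvs of size between $k$ and $2k$, or there are a dfvs $Y$ with $|Y|<k$ and a vertex $v\in Y$ without a loop such that $G-(Y-v)$ has at least $k$ $(N^+(v),v)$-exits.
\end{lemma}
\begin{proof}
Let $Y$ be the small minimal dfvs and $Z$ the large one. Process the vertices $v$ of $G-Z$ in topological order. If $v\in Y$, let $W'$ be the set of $(N^+(v),v)$-exits of $G-(Y-v)$. Every cycle of $G-(Y-v)$ passes through $v$, and its last vertex in $N^+(v)$ before returning to $v$ lies in $W'$. So $(Y-v)\cup W'$ is a dfvs, and we replace $Y$ by a minimal dfvs inside it.

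No processed vertex re-enters $Y$, because the order is topological. At the end $Y\subseteq Z$, and hence $Y=Z$. Consider the first step that makes $|Y|\ge k$. If $|W'|<k$ in this step, then the first outcome holds. Otherwise the second does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dfvs}, assuming Theorem~\ref{thm:dfvs-exact}]
Compute a minimal dfvs greedily, and stop if it has size at least $k$. Otherwise, for each vertex $v$ without a loop, apply Lemma~\ref{lem:exits} with $W=N^+(v)$ and $b=v$. For every $k$-element set $W_1\subseteq W_0$, form the digraph $G'=G-(W\setminus W_1)$. Use Theorem~\ref{thm:dfvs-exact} to look for a minimal dfvs of size between $k$ and $2k$ in $G$ and in each $G'$.

If $Z'$ is a minimal dfvs of $G'$, then $Z'\cup(W\setminus W_1)$ is a dfvs of $G$, and any minimal dfvs inside it contains $Z'$. So every set we find yields a solution. Conversely, suppose that $G$ is a yes-instance. By Lemma~\ref{lem:dfvs-jump}, we may assume that its second outcome holds for some $Y$ and $v$. By Lemma~\ref{lem:exits}, some $W_1$ consists of exits of $G-(Y-v)$. Then $((Y-v)\setminus W)\cup W_1$ is a dfvs of $G'$ of size at most $2k$, and each $w\in W_1$ is its only vertex on some cycle. A minimal dfvs inside it therefore has size between $k$ and $2k$.
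\end{proof}

The rest of the section proves Theorem~\ref{thm:dfvs-exact}.

\subsection{Paths between nested cuts}

Fix a loopless digraph $D=(V,E)$ of maximum out-degree at most two.

\begin{definition}
A \emph{scheme} has a set of \emph{layers} with a preorder $\sqsubseteq$, and vertex sets $A_\ell,B_\ell$ for each layer $\ell$. It also has a nonempty set of \emph{tokens}, where each token $p$ has a layer $\ell(p)$ and a list of arcs, and a set of \emph{conditions}. Its \emph{size} is the total number of layers, tokens and conditions.

A \emph{model} assigns a set $S_\ell$ to each layer and an arc $e_p$ from its list to each token, so that
\begin{itemize}
\item $A_\ell\subseteq S_\ell\subseteq V\setminus B_\ell$, and $S_\ell\subseteq S_{\ell'}$ whenever $\ell\sqsubseteq\ell'$;
\item the tokens of each layer $\ell$ are mapped bijectively onto $\delta(S_\ell)$;
\item all conditions hold.
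\end{itemize}
The model is \emph{tight} if, for every layer $\ell$ and every arc of $\delta(S_\ell)$, the tail is reachable from $A_\ell$ in $D[S_\ell]$ and the head reaches $B_\ell$ in $D-S_\ell$.
\end{definition}

We allow five kinds of conditions. The first four concern tokens $p,q$ with $\ell(p)\sqsubseteq\ell(q)$.
\begin{itemize}
\item \emph{Equality} and \emph{inequality}: $e_p=e_q$, or $e_p\ne e_q$.
\item \emph{$q$ follows $p$}: the head of $e_p$ is the tail of $e_q$.
\item \emph{Route}: there is a walk from $e_p$ to $e_q$ with all inner vertices in $S_{\ell(q)}\setminus S_{\ell(p)}$.
\item \emph{Link}: the sequences $(e_{p_1},\dots,e_{p_c})$ and $(e_{q_1},\dots,e_{q_c})$ each consist of distinct arcs and are linked. Here $\ell(p_a)\sqsubseteq\ell(q_b)$ for all $a,b$.
\end{itemize}

\begin{lemma}\label{lem:noroute}
If a scheme of size $\kappa$ without route conditions has a tight model, then a randomized algorithm finds a model in time $2^{\kappa^{\Oh(1)}}n^{\Oh(1)}$.
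\end{lemma}
\begin{proof}
Build a network $H$ from a source $s$, a sink $t$, and one copy of $D$ with unit arcs for each layer. Add arcs of infinite capacity from $s$ to $(v,\ell)$ for $v\in A_\ell$, from $(v,\ell)$ to $t$ for $v\in B_\ell$, and from $(v,\ell)$ to $(v,\ell')$ for all $v$ and all distinct $\ell\sqsubseteq\ell'$. The sides of $H$ correspond to the families $(S_\ell)$ that satisfy the first requirement of a model. A tight model gives a minimal $st$-cut of $H$. Tests of order one restrict each token to its layer and its list.

For an $E\times E$ matrix $M$ and layers $\ell\sqsubseteq\ell'$, define a matrix on the unit arcs of $H$ by placing $M$ in the rows of layer $\ell$ and the columns of layer $\ell'$, and zeros elsewhere. Since $S_\ell\subseteq S_{\ell'}$ for every side, this matrix is narrow provided that $M$ has rank at most $2|\delta(S)|+1$ across every set $S\subseteq V$, in the sense of Lemma~\ref{lem:det}(b).

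This holds for the identity matrix and for the all-ones matrix minus the identity. It also holds for the $0/1$ matrix of the relation ``the head of $e$ is the tail of $f$'', since each nonzero entry across $S$ has its row or its column in $\delta(S)$. So the first three kinds of conditions are tests.

For link conditions, choose the permitted entries of $B$ in Lemma~\ref{lem:det} independently and uniformly from $\{1,\dots,4\kappa|E|\}$. Give up if $I-B$ is singular. Otherwise use the corresponding minors of $(I-B)^{-1}$ as tests, which Lemma~\ref{lem:det}(b) permits. By Lemma~\ref{lem:det}(a), any ordered cut that passes all tests is a model. For the promised tight model, the denominator in \eqref{eq:jacobi} and the at most $\kappa$ numerators are nonzero polynomials of degree at most $|E|$. By the Schwartz--Zippel lemma, with probability at least $1/2$ none of them vanishes. Now apply Theorem~\ref{thm:engine}.
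\end{proof}

We next remove route conditions. The proof alternates between moving to a farthest minimum cut and absorbing one vertex, as in the theory of important separators~\cite{Marx} and in~\cite{BCR}.

\begin{lemma}\label{lem:route}
If a scheme of size $\kappa$ has a tight model, then a randomized algorithm finds a model in time $2^{\kappa^{\Oh(1)}}n^{\Oh(1)}$.
\end{lemma}
\begin{proof}
An \emph{expansion} of a route condition from $p$ to $q$ replaces it by a chain of layers
\[
\ell(p)=P_0\sqsubseteq N_0\sqsubseteq P_1\sqsubseteq N_1\sqsubseteq\dots\sqsubseteq P_T\sqsubseteq N_T\sqsubseteq\ell(q),\qquad T<\kappa.
\]
Each new layer has the sets $A_{\ell(p)}$ and $B_{\ell(q)}$, and at most $2\kappa$ tokens with unrestricted lists. The tokens of $P_0,\dots,N_T$ are labelled \emph{live} or \emph{dead}, and $p$ is the only live token of $P_0$. The expansion specifies conditions of the following form.
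\begin{enumerate}
\item[(C1)] Each dead token of $N_h$ equals a dead token of $P_h$.
\item[(C2)] The tokens of $P_h$ are linked to the sequence formed by the dead tokens of $P_h$ and the live tokens of $N_h$.
\item[(C3)] Each live token of $P_{h+1}$ equals or follows a live token of $N_h$.
\item[(C4)] The token $q$ equals a live token of $N_T$.
\end{enumerate}
There are $2^{\kappa^{\Oh(1)}}$ ways to expand all route conditions, and each gives a scheme of size $\kappa^{\Oh(1)}$. We apply Lemma~\ref{lem:noroute} to all of them. The following two claims prove correctness.

\begin{claim}\label{cl:sound}
In any model of an expansion, each live token of a layer $Q$ of the chain is the last arc of a walk from $e_p$ with inner vertices in $S_Q\setminus S_{\ell(p)}$. In particular, by (C4), the route condition holds.
\end{claim}
\begin{proof}
We use induction along the chain. The statement is trivial for $P_0$. In the step from $N_h$ to $P_{h+1}$, condition (C3) adds at most one inner vertex. It is the head of an arc leaving $S_{N_h}$ and the tail of an arc leaving $S_{P_{h+1}}$, so it lies in $S_{P_{h+1}}\setminus S_{N_h}$.

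For the step from $P_h$ to $N_h$, take the walks given by (C2). Each dead token of $P_h$ is both a first and a last arc, so it forms a walk by itself. Hence the walk that ends with a live token of $N_h$ starts with a live token of $P_h$. It contains no other arc of $\delta(S_{P_h})$, since these start other walks. It contains no other arc of $\delta(S_{N_h})$ either, since these end other walks, by (C1) and (C2). The walk starts in $S_{P_h}$ and ends outside $S_{N_h}$, so all its inner vertices lie in $S_{N_h}\setminus S_{P_h}$.
\end{proof}

\begin{claim}
A tight model satisfying the route condition extends to a tight model of some expansion.
\end{claim}
\begin{proof}
We use the names of the new layers for their sets. Put $P_0=S_{\ell(p)}$ and $S=S_{\ell(q)}$. Call the arcs of $\Delta=\delta(P_0)-e_p$ dead and all other arcs live. For $P_0\subseteq X\subseteq S$, let $f(X)=|\delta(X)\setminus\Delta|$. This function is submodular. The walk given by the route condition avoids $\Delta$ and leaves every such $X$, so $f(X)\ge1=f(P_0)$.

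Suppose that $f(P_h)=h+1$ and that $P_h$ minimizes $f$ among the sets between $P_h$ and $S$. Let $N_h$ be the largest minimizer in this range. By Menger's theorem in $D-\Delta$, the live arcs of $\delta(P_h)$ are linked to the live arcs of $\delta(N_h)$ by walks that avoid $\Delta$. Adding the dead arcs of $\delta(P_h)$ as one-arc walks gives (C2). Dead arcs have their tails in $P_0$, which gives (C1).

If every live arc of $\delta(N_h)$ has its head outside $S$, stop and put $T=h$. The walk of the route condition leaves $N_T$ by a live arc. Its head is outside $S$, so this arc is $e_q$, and (C4) holds.

Otherwise, let $v\in S$ be the head of a live arc of $\delta(N_h)$. By the maximality of $N_h$, every set between $N_h+v$ and $S$ has value at least $h+2$. Since $v$ has out-degree at most two, $f(N_h+v)\le h+2$. Let $P_{h+1}$ consist of $N_h+v$ and all other vertices of $S$ that cannot reach $V\setminus S$ in $D-(N_h+v)$. Then $\delta(P_{h+1})\subseteq\delta(N_h+v)$. This gives (C3) and $f(P_{h+1})=h+2$, so we can continue. As $h+1\le f(S)\le\kappa$, the process stops with $T<\kappa$, and each new cut has at most $2\kappa$ arcs.

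It remains to check tightness at a new layer $Q$. The tails of $e_p$ and of the dead arcs are reachable from $A_{\ell(p)}$ inside $P_0$, by the tightness of layer $\ell(p)$. Claim~\ref{cl:sound} then shows that the tails of the live arcs of $\delta(Q)$ are reachable from $A_{\ell(p)}$ inside $Q$.

For the heads, note that every $u\in S\setminus Q$ reaches $V\setminus S$ in $D-Q$. For $Q=P_{h+1}$ this holds by construction. For $Q=N_h$ it holds because otherwise we could add all vertices reachable from $u$ in $D-Q$ and obtain a larger minimizer. So the head of each arc of $\delta(Q)$ reaches, in $D-Q$, the head of an arc of $\delta(S)$. From there it reaches $B_{\ell(q)}$ in $D-S$, by the tightness of layer $\ell(q)$.
\end{proof}

This completes the proof of Lemma~\ref{lem:route}.
\end{proof}

\subsection{Minimal feedback vertex sets of a prescribed size}

By Proposition~\ref{prop:dfvs}, we may assume that we have a dfvs $\{x_1,\dots,x_r\}$ of $G$ with $1\le r\le k$, since otherwise there is no solution. We construct $D$ as follows.
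\begin{itemize}
\item Split every vertex of $G$.
\item For each $h\in[r]$, move the tails of all arcs leaving $x_h^+$ to a new vertex $y_h$. Add a \emph{source terminal} $s_h$ with an arc $\alpha_h$ to $y_h$, and a \emph{sink terminal} $t_h$ with an arc $\beta_h$ from $x_h^+$.
\item At each vertex of out-degree more than two, replace the leaving arcs by a binary out-tree.
\end{itemize}
The digraph $D$ is acyclic and has maximum out-degree at most two. We identify a vertex $v$ of $G$ with the arc $e_v$.

For $Z\subseteq V(G)$, let $\Gamma(Z)$ be the digraph on $[r]$ with an arc from $h$ to $h'$ whenever $s_h$ reaches $t_{h'}$ in $D-Z$. Loops are allowed. Every cycle of $G$ passes through some $x_h$, so $Z$ is a dfvs if and only if $\Gamma(Z)$ is acyclic.

\begin{lemma}\label{lem:scheme}
Suppose that $G$ has a minimal dfvs that respects $V_1,\dots,V_k$. Then there is a scheme on $D$ of size $k^{\Oh(1)}$, with $k$ distinguished tokens, such that
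\begin{enumerate}
\item[(i)] the scheme has a tight model;
\item[(ii)] in every model, the distinguished tokens form a minimal dfvs that respects the lists;
\item[(iii)] each set $A_\ell$ and $B_\ell$ consists of terminals, and each list of a token is some $V_p$, $\{\alpha_h\}$ or $\{\beta_h\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\{z_1,\dots,z_k\}$ be such a dfvs. Let $\preceq$ be the reachability order of $\Gamma(Z)$, and put ${\uparrow}h=\{h':h\preceq h'\}$ and ${\downarrow}h=\{h':h'\preceq h\}$. Renumber the terminals so that all arcs of $\Gamma(Z)$ go from smaller to larger indices.

For $z\in Z$, let $\mathrm{In}(z)$ be the set of $j$ such that $s_j$ reaches the tail of $z$ in $D-Z$. Let $\mathrm{Out}(z)$ be the set of $i$ such that the head of $z$ reaches $t_i$ in $D-Z$. By minimality, $\Gamma(Z-z)$ has a cycle. Each arc of this cycle that is not in $\Gamma(Z)$ goes from $\mathrm{In}(z)$ to $\mathrm{Out}(z)$. Following the cycle from one such arc to the next (possibly the same one) gives $i\in\mathrm{Out}(z)$ and $j\in\mathrm{In}(z)$ with $i\preceq j$. We can therefore fix
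\[
i_z\preceq j_z,\qquad i_z\text{ minimal in }\mathrm{Out}(z),\qquad j_z\text{ maximal in }\mathrm{In}(z).
\]

\noindent\textbf{The layers.}
For $U\subseteq[r]$, let $R(U)$ be the set of vertices reachable from $\{s_h:h\in U\}$ in $D-Z$. Let $\mathcal R$ consist of the following $\Oh(r^2)$ sets:
\begin{itemize}
\item $R(\{h,\dots,r\})$ for all $h$, which we call the \emph{suffix sets};
\item $R({\uparrow}h\cup{\uparrow}h')$ for all $h,h'$;
\item $R_h=R({\uparrow}h-h)+s_h$ for all $h$;
\item $R_{hh'}=R({\uparrow}h)-t_{h'}$ whenever $h'$ covers $h$ in $\preceq$.
\end{itemize}
For $R\in\mathcal R$, every vertex of $R$ is reachable inside $R$ from a source terminal. The set $\delta(R)$ consists of arcs of $Z$ and at most one arc $\alpha_h$ or $\beta_h$. For a suffix set, $\delta(R)\subseteq Z$.

Let $T_R$ be the set of vertices that reach a sink terminal in $D-R$. Let $\overline R$ be the set of vertices reachable from $R$ in $D-T_R$. Then $\delta(\overline R)$ is exactly the set of arcs from $R$ to $T_R$, and $\overline R$ contains the same terminals as $R$. Also, $R\subseteq R'$ implies $T_{R'}\subseteq T_R$, and hence $\overline R\subseteq\overline{R'}$.

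We create a layer named $R$, with the set $S_R=\overline R$. Let $A_R$ be the source terminals in $R$, and $B_R$ the sink terminals outside $R$. The description of $\delta(\overline R)$ shows that this layer is tight.

We repeat the construction in the reverse of $D$, exchanging source and sink terminals, ${\uparrow}$ and ${\downarrow}$, and $i_z$ and $j_z$. This gives a family $\mathcal R^*$, with sets $R^*(U)$ of vertices that reach $\{t_h:h\in U\}$ in $D-Z$. For $R^*\in\mathcal R^*$, we create a layer whose set is $V\setminus\overline{R^*}$, with the source terminals outside $R^*$ and the sink terminals in $R^*$. By symmetry, these layers are tight too.

Order all layers by inclusion of their sets. Create one token for each layer and each arc leaving its set. A token for $z_p$ has the list $V_p$, and a token for $\alpha_h$ or $\beta_h$ has a singleton list. Include \emph{all} equality, inequality and route conditions that hold for these sets and arcs. This scheme has size $k^{\Oh(1)}$ and satisfies (i) and (iii).

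\medskip
\noindent\textbf{The distinguished tokens.}
Suppose that $j_z\in U$ and $t_{i_z}\notin R(U)$. Then $z$ goes from $R(U)$ to $T_{R(U)}$, so the layer $R(U)$, if present, has a token for $z$. Since $i_z\preceq j_z$, this applies to
\begin{equation}\label{eq:U}
U=\{j_z,\dots,r\},\qquad\text{and}\qquad U={\uparrow}h\cup{\uparrow}j_z\quad\text{whenever }h\not\prec j_z.
\end{equation}
The distinguished token of $z$ is its token in the layer $R(\{j_z,\dots,r\})$. Say that a token is \emph{tied} to $z$ if a sequence of equality conditions joins it to the distinguished token of $z$. All sets $U$ in \eqref{eq:U} contain ${\uparrow}j_z$, which is itself one of them. So the tokens for $z$ in all these layers are tied to $z$. The same holds for the tokens for $z$ in all suffix layers, since these are nested.

We must also tie the two families together. Let $R=R({\uparrow}j_z)$ and $R^*=R^*({\downarrow}i_z)$. These sets are disjoint, since $i_z\preceq j_z$ and $\Gamma(Z)$ is acyclic. Hence $R^*\subseteq T_R$, so $\overline R$ avoids $R^*$. Thus every vertex of $\overline R$ is reachable from a source terminal in $D-R^*$. By definition, $\overline{R^*}$ contains no such vertex. Therefore $\overline R\subseteq V\setminus\overline{R^*}$, and the token for $z$ in the layer $R^*$ is tied to $z$. It follows that the tokens given by the mirror image of \eqref{eq:U} are tied to $z$ as well.

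\medskip
\noindent\textbf{Every model is a solution.}
Take any model, with sets $S'_R$. Let $z'$ be the arc assigned to the distinguished token of $z$, and put $Z'=\{z':z\in Z\}$. The suffix layers are nested, so the inequality conditions make the arcs $z'$ distinct. Thus $Z'$ respects the lists.

The set of the suffix layer $R(\{h,\dots,r\})$ contains $s_h$ and none of $t_1,\dots,t_h$, and all arcs leaving it belong to $Z'$. So all arcs of $\Gamma(Z')$ go from smaller to larger indices, and $Z'$ is a dfvs. It remains to prove that it is minimal.

\begin{claim}\label{cl:band}
For every $h$, no arc of $Z'$ has both ends in $S'_{R({\uparrow}h)}\setminus S'_{R_h}$.
\end{claim}
\begin{proof}
Let $z\in Z$. If $h\prec j_z$, then $R({\uparrow}j_z)\subseteq R_h$. The arc $z'$ leaves $S'_{R({\uparrow}j_z)}$, so its tail lies in $S'_{R_h}$. Otherwise, by \eqref{eq:U}, the arc $z'$ leaves $S'_{R({\uparrow}h\cup{\uparrow}j_z)}$. Its head then lies outside $S'_{R({\uparrow}h)}$.
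\end{proof}

\begin{claim}\label{cl:paths}
The following hold in $D-Z'$.
\begin{enumerate}
\item[(a)] For each $z\in Z$, the terminal $s_{j_z}$ reaches the tail of $z'$.
\item[(b)] For each $z\in Z$, the head of $z'$ reaches $t_{i_z}$.
\item[(c)] If $h'$ covers $h$ in $\preceq$, then $s_h$ reaches $t_{h'}$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Put $j=j_z$, and take a path from $s_j$ through $z$ to $t_{i_z}$ in $D-(Z-z)$. Its vertices after $s_j$ avoid $R_j$. Up to the tail of $z$, this is because $j$ is maximal in $\mathrm{In}(z)$. After $z$, it is because $t_{i_z}\notin R({\uparrow}j)$. So these vertices lie in $T_{R_j}$, and hence outside $\overline{R_j}$. The vertices up to the tail of $z$ lie in $R({\uparrow}j)$.

The scheme therefore contains a route condition from the token for $\alpha_j$ in the layer $R_j$ to the token for $z$ in the layer $R({\uparrow}j)$. In the new model, it gives a walk from $\alpha_j$ to $z'$. By Claim~\ref{cl:band}, this walk uses no arc of $Z'$ before its last arc.

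(b) This is the mirror image of (a). Route conditions are preserved when arcs are reversed and sets are complemented, and the mirror image of Claim~\ref{cl:band} has the same proof.

(c) A covering pair is an arc of $\Gamma(Z)$, so $D-Z$ has a path from $s_h$ to $t_{h'}$. As $h'$ covers $h$, we have $t_{h'}\notin R({\uparrow}h-h)$. Hence $R_h\subseteq R_{hh'}$, and the inner vertices of the path lie in $R_{hh'}\cap T_{R_h}$. So the scheme contains a route condition from $\alpha_h$ in the layer $R_h$ to $\beta_{h'}$ in the layer $R_{hh'}$. Since $R_{hh'}\subseteq R({\uparrow}h)$, Claim~\ref{cl:band} shows that the resulting walk in the new model avoids $Z'$.
\end{proof}

Let $z\in Z$. By Claim~\ref{cl:paths}(c), $\Gamma(Z')$ has a path from $i_z$ to $j_z$, possibly of length zero. By (a) and (b), $\Gamma(Z'-z')$ has an arc from $j_z$ to $i_z$. So $Z'-z'$ is not a dfvs. This proves (ii).
\end{proof}

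\begin{proof}[Proof of Theorem~\ref{thm:dfvs-exact}]
By (iii), the scheme of Lemma~\ref{lem:scheme} and its distinguished tokens can be described by $k^{\Oh(1)}$ bits once $D$ and the lists are known. Enumerate all such descriptions, and run the algorithm of Lemma~\ref{lem:route} on each within its time bound. Whenever it returns a model, check in polynomial time whether the distinguished tokens form a minimal dfvs that respects the lists. If a solution exists, the run on the scheme of Lemma~\ref{lem:scheme} finds one with probability at least $1/2$.
\end{proof}

\section{Conclusion}

We have shown that the \textsc{MaxMin} versions of directed $st$-separation and directed feedback vertex set are FPT, by combining flow-augmentation with determinants that certify reachability. Several questions remain.

Our algorithm for \textsc{MaxMin DFVS} is randomized, and we do not know how to choose the weights for the link conditions deterministically. The polynomials in our exponents have large degree, and it would be interesting to reach $2^{\Oh(k)}n^{\Oh(1)}$ for either directed problem. Our weighted results take the target weight as the parameter, and do not cover optimizing arbitrarily large weights over minimal solutions with $k$ vertices. Finally, our method needs interacting cuts to be nested. It leaves open the \textsc{MaxMin} versions of \textsc{Directed Subset Feedback Vertex Set} and \textsc{Directed Multicut}.

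\end{document}
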